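\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\def\reg{{\mathrm{reg}}}
\def\BG{{\mathbb G}}
\def\BK{{\mathbb K}}
\def\BZ{{\mathbb Z}}
\def\CO{\mathcal{O}}

\title[A short proof of flexibility]{A short proof of flexibility\\ of affine spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M27, 14R20; Secondary 13N15, 14L30.}
\keywords{Spherical variety, flexible variety, locally nilpotent derivation, Euler-like vector field.}

\begin{document}

\begin{abstract}
Shafarevich showed that the smooth points of an affine spherical variety form one orbit of its automorphism group, and that such a variety is flexible as soon as its invertible regular functions are constant. We give a short self-contained proof of both results. A single Borel-invariant vector field replaces the Local Structure Theorem, Luna's slice theorem and the theory of spherical embeddings.
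\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\BK$ of characteristic zero, whose additive group is written $\BG_a$. Let $X$ be an irreducible affine variety with smooth locus $X^{\reg}$. The images in $\Aut(X)$ of non-trivial $\BG_a$-actions are the \emph{$\BG_a$-subgroups}, and together they generate the group $\SAut(X)$. A point $x\in X^{\reg}$ is \emph{flexible} if the velocity vectors of $\BG_a$-actions at $x$ span $T_xX$. When this holds at all smooth points, one says that $X$ is \emph{flexible}. The following theorem explains the interest in this property; our proofs do not depend on it.

\begin{theorem}[{\cite[Theorem~0.1]{AFKKZ}}]
For an irreducible affine variety $X$ with $\dim X\geq 2$, flexibility is equivalent to transitivity of $\SAut(X)$ on $X^{\reg}$, and also to its $m$-transitivity on $X^{\reg}$ for all $m$.
\end{theorem}

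Fix a connected reductive group $G$ and a Borel subgroup $B\subseteq G$. A \emph{spherical} variety is a normal irreducible $G$-variety containing an open $B$-orbit. It was conjectured in \cite[Section~6]{AFKKZ2} that an affine spherical variety $X$ is flexible whenever $\BK[X]^\times=\BK^\times$. The toric case was settled in \cite{AKZ}, the horospherical case in \cite{Sh1,GS}, and the full conjecture by Shafarevich \cite{Sh2}.

We give a new proof of his two main results, \cite[Theorems~2 and~3]{Sh2}. We state them without the normality assumption, which our argument does not need. In this generality they are also known; see \cite[Corollary~1.2]{AZ} and \cite[Section~4]{Sh2}.

\begin{theorem}\label{Flex}
Let $X$ be an irreducible affine $G$-variety with an open $B$-orbit. If $\BK[X^{\reg}]^\times=\BK^\times$, then $X$ is flexible and $X^{\reg}$ is one $\SAut(X)$-orbit. In particular, this holds for every affine spherical variety with $\BK[X]^\times=\BK^\times$.
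\end{theorem}

\begin{theorem}\label{Trans}
Let $X$ be an irreducible affine $G$-variety with an open $B$-orbit. Then $X^{\reg}$ is one orbit of the group generated by $\SAut(X)$ and the image of $G$.
\end{theorem}

The proof of Theorem~\ref{Trans} in \cite{Sh2} and its refinements by Avdeev and Zhgoon \cite{AZ} and by Timashev and Zhgoon \cite{TZ} follow a common plan. A suitable principal open subset of $X$ is found, by means of colored cones in \cite{Sh2} and by lifting a semi-invariant in \cite{AZ,TZ}. The Local Structure Theorem reduces its study to an action of a Levi subgroup. Luna's slice theorem then identifies the subset with a vector bundle, on which sections act by translations. To pass to Theorem~\ref{Flex}, one presents $X^{\reg}$ as a homogeneous fiber space over a torus. This step, due to Timashev, relies on local closedness of $\SAut(X)$-orbits and on Zariski's Main Theorem; see \cite[Proposition~6]{Sh2} and \cite[Proposition~7.4]{TZ}.

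Our proof uses none of these theorems. Apart from basic facts on smooth points and group actions, it needs only complete reducibility, the Lie--Kolchin theorem and Krull's intersection theorem.

Here is an outline. Let $Y\subsetneq X$ be an irreducible closed $G$-invariant subvariety that meets $X^{\reg}$. Consider the vector fields on $X$ that vanish on $Y$ and act on its conormal module as multiplication by a function. They form a $G$-module. Dividing a suitable highest weight vector by the corresponding function $f$, we get a $B$-invariant vector field $E$ on $X_f=\{f\neq0\}$ (Proposition~\ref{Euler}). The open $B$-orbit forces $E$ to be diagonalizable, with non-negative integer eigenvalues (Proposition~\ref{Grading}). Derivations that lower the resulting grading are locally nilpotent, and one of them moves $Y$ (Proposition~\ref{Move}). This gives Theorem~\ref{Trans}. Theorem~\ref{Flex} follows by computing the residues of a logarithmic $1$-form (Proposition~\ref{Residue}).

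Several ideas are borrowed. In differential geometry, vector fields such as $E$ are called \emph{Euler-like}. Bursztyn, Lima and Meinrenken showed that they determine tubular neighborhoods \cite[Proposition~2.7]{BLM} and used them to prove normal form theorems. See \cite{Me} for equivariant applications and \cite{HH} for the characterization by condition~\eqref{EL} below. The passage from a non-negative grading to $\BG_a$-actions is due to Gaifullin and Shafarevich \cite[Proposition~3]{GS}; see also \cite{Ar}. They also related the existence of a flexible point to invariant divisors, using Cox rings \cite[Proposition~4]{GS}. Our contribution is the direct construction of the grading in Section~\ref{SecEuler} and the residue argument in Section~\ref{SecFlex}.

\section{Euler-like derivations}\label{SecEuler}

In this section and the next one, $X$ is an irreducible affine $G$-variety with an open orbit $Bx_0$, and $Y\subsetneq X$ is an irreducible closed $G$-invariant subvariety that meets $X^{\reg}$. Put $A=\BK[X]$ and let $I\subseteq A$ be the prime ideal of $Y$.

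The $G$-module $A$ is rational, that is, a union of finite-dimensional algebraic representations. So is the space $\Der(A)$ of $\BK$-derivations, on which $G$ acts by conjugation. Indeed, it embeds in $\Hom(W,A)$, where $W\subseteq A$ is a finite-dimensional submodule generating the algebra $A$.

Take a point $y\in Y$ at which both $X$ and $Y$ are smooth. Choose local parameters $t_1,\ldots,t_n\in A$ at $y$ such that $t_1,\ldots,t_c$ lie in $I$ and generate $I\CO_{X,y}$. Here $c\geq1$, since $Y\neq X$. The partial derivatives $\partial_i=\partial/\partial t_i$ are derivations of $\CO_{X,y}$. As the algebra $A$ and the ideal $I$ are finitely generated, there is a common denominator $q\in A\setminus I$ such that
\begin{equation}\label{Den}
q\partial_1,\ldots,q\partial_c\in\Der(A)\qquad\text{and}\qquad qI\subseteq At_1+\cdots+At_c.
\end{equation}

\begin{proposition}\label{Euler}
There exist a $B$-semi-invariant $f\in A\setminus I$ and a derivation $E$ of $R=A_f$ commuting with $B$ such that the ideal $J=IR$ satisfies
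\begin{equation}\label{EL}
(E-k)(J^k)\subseteq J^{k+1}\qquad\text{for all } k\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Since $I$ is $G$-invariant, the space
$$
V=\{(\eta,f)\in\Der(A)\oplus A\mid \eta(A)\subseteq I,\ \ \eta(a)-fa\in I^2\ \text{ for all } a\in I\}
$$
is a rational $G$-module. We claim that the equivariant linear map
$$
\pi\colon V\to A/I,\qquad (\eta,f)\mapsto f+I,
$$
is non-zero. By \eqref{Den}, the derivation $\theta=q(t_1\partial_1+\cdots+t_c\partial_c)$ maps $A$ to $I$. For $a\in I$, write $qa=\sum_{i\leq c}a_it_i$ with $a_i\in A$. Applying $\theta$ to this equality gives
$$
q\theta(a)\equiv\sum_{i\leq c}a_i\theta(t_i)=q\sum_{i\leq c}a_it_i=q^2a\pmod{I^2}.
$$
Thus $(q\theta,q^2)\in V$. Since $q^2\notin I$, the claim follows.

By complete reducibility, $\pi$ is injective on some simple submodule of $V$. By the Lie--Kolchin theorem, this submodule contains a $B$-eigenvector $(\eta,f)$. Then $f\notin I$, and $B$ multiplies $\eta$ and $f$ by the same character. Hence the derivation $E=f^{-1}\eta$ of $R$ commutes with $B$.

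From $\eta(A)\subseteq I$ we get $E(R)\subseteq J$, which is \eqref{EL} for $k=0$. For $a\in I$ and $r\in R$ we have
$$
(E-1)(ra)=E(r)a+rf^{-1}(\eta(a)-fa)\in J^2,
$$
which is \eqref{EL} for $k=1$. The remaining cases follow by applying the Leibniz rule to a product of $k$ elements of $J$.
\end{proof}

We keep $f$, $E$, $R$ and $J$ as above. Since $I$ is prime and $f\notin I$, we have $J\cap A=I$. In particular, $J$ is a proper ideal of the Noetherian domain $R$, so $\bigcap_kJ^k=0$ by Krull's intersection theorem.

\begin{proposition}\label{Grading}
The eigenspaces $R_k=\ker(E-k)$ define an algebra grading $R=\bigoplus_{k\geq0}R_k$, and $J=\bigoplus_{k>0}R_k$.
\end{proposition}

\begin{proof}
Let $M\subseteq R$ be a finite-dimensional $B$-submodule. The $B$-invariant open set $X_f$ contains the dense orbit $Bx_0$. A $B$-equivariant linear map $\varphi\colon M\to R$ is determined by the linear form $a\mapsto\varphi(a)(x_0)$ on $M$, because
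$$
\varphi(a)(bx_0)=\varphi(b^{-1}a)(x_0)\qquad\text{for all } b\in B.
$$
So the space $\Hom_B(M,R)$ is finite-dimensional. Its subspaces $\Hom_B(M,J^k)$ decrease and have zero intersection. Therefore $\Hom_B(M,J^k)=0$ for some $k\geq1$.

The operator
$$
(E-(k-1))\cdots(E-1)E
$$
commutes with $B$ and maps $R$ into $J^k$ by \eqref{EL}. Hence it annihilates $M$. Being a polynomial in $E$ with simple roots, it has kernel $R_0\oplus\cdots\oplus R_{k-1}$. Since $R$ is the union of its finite-dimensional $B$-submodules, we obtain $R=\bigoplus_{k\geq0}R_k$. The Leibniz rule gives $R_kR_l\subseteq R_{k+l}$.

For $k>0$ we have $R_k=E(R_k)\subseteq J$. If $a\in R_0\cap J^k$ with $k>0$, then $-ka=(E-k)(a)\in J^{k+1}$. Thus $R_0\cap J\subseteq\bigcap_kJ^k=0$, and the second assertion follows.
\end{proof}

\section{$\BG_a$-actions and invariant subvarieties}

A derivation $\delta$ of $A$ is \emph{locally nilpotent} if each element of $A$ is killed by some power of $\delta$. The $\BG_a$-actions on $X$ are exactly the flows $\exp(s\delta)$ of such derivations \cite[Section~1.5]{Fr}. We say that $\delta$ \emph{moves} $Y$ if $\delta(I)\not\subseteq I$. In that case $Y$ is not invariant under the flow, because $\delta(a)$ is the coefficient of $s$ in the polynomial $\exp(s\delta)(a)$.

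\begin{proposition}\label{Move}
Some locally nilpotent derivation of $A$ moves $Y$.
\end{proposition}

\begin{proof}
The derivation $q\partial_1$ of $A$ extends to $R$. It does not preserve $J$, as it sends $t_1\in J$ to $q\notin J$. Write it as a sum of derivations that are homogeneous for the grading of Proposition~\ref{Grading}; the sum is finite since $R$ is finitely generated. The summands of non-negative degree preserve $J=\bigoplus_{k>0}R_k$. Hence some summand $\partial$ of negative degree does not preserve $J$.

Choose $m$ so large that $\delta=f^m\partial$ sends a finite set of generators of $A$ into $A$. Then $\delta(A)\subseteq A$. The function $f$ has degree zero, being a unit of a non-negatively graded domain. So $\delta$ has negative degree and is therefore locally nilpotent. Finally, $\delta(I)\subseteq I$ would imply $\delta(J)\subseteq J$ and hence $\partial(J)\subseteq J$, contrary to the choice of $\partial$.
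\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trans}]
Let $\Omega$ be the orbit of $x_0$ under the group generated by $\SAut(X)$ and the image of $G$. It is a union of translates of the open set $Gx_0\subseteq X^{\reg}$, so it is open and lies in $X^{\reg}$. If $\Omega\neq X^{\reg}$, then some irreducible component $Y$ of $X\setminus\Omega$ meets $X^{\reg}$. The group $G$ and all $\BG_a$-subgroups are connected and preserve $X\setminus\Omega$, so they preserve $Y$. This contradicts Proposition~\ref{Move}.
\end{proof}

\section{Flexibility}\label{SecFlex}

In view of Theorem~\ref{Trans}, it remains to find one flexible point.

\begin{proposition}\label{Residue}
Let $X$ be an irreducible affine $G$-variety with an open orbit $O=Gx$ and with $\BK[X^{\reg}]^\times=\BK^\times$. Assume that each $G$-invariant prime divisor meeting $X^{\reg}$ is moved by some locally nilpotent derivation. Then the point $x$ is flexible.
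\end{proposition}

\begin{proof}
We regard derivations as vector fields. Let $\alpha\in T_x^*X$ annihilate the values at $x$ of all locally nilpotent derivations. We have to show that $\alpha=0$.

Put $G'=[G,G]$, and let $h_1,\ldots,h_r$ be a basis of the character lattice of the torus $S=G/G'G_x$. We view the $h_i$ as invertible $G$-semi-invariant functions on $O=G/G_x$. Their differentials at $x$ form a basis of the space dual to $T_xX/T_x(G'x)=\Lie S$. The semisimple Lie algebra $\Lie G'$ is spanned by nilpotent elements, and these act on $\BK[X]$ by locally nilpotent derivations. Thus $\alpha$ vanishes on $T_x(G'x)$, so it is the value at $x$ of a $G$-invariant form
$$
\omega=\sum_{i=1}^r c_i\frac{dh_i}{h_i},\qquad c_i\in\BK.
$$
The set of locally nilpotent derivations is stable under $G$. Hence, for each such derivation $\delta$, the function $\omega(\delta)$ vanishes on all of $O$.

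Let $D\subseteq X$ be a prime divisor meeting $X^{\reg}$, and let $v_D$ be its valuation. We claim that
\begin{equation}\label{Res}
\sum_{i=1}^r c_i\,v_D(h_i)=0.
\end{equation}
If $D$ meets $O$, then all $v_D(h_i)$ are zero. Otherwise $D$ is a component of $X\setminus O$ and so is $G$-invariant. By assumption, there are a locally nilpotent derivation $\delta$ and a function $t\in\BK[X]$ with $t|_D=0$ and $\delta(t)|_D\neq0$. The derivation $\delta$ extends to the discrete valuation ring $(\CO_{X,D},\mathfrak m)$ and maps $\mathfrak m^2$ into $\mathfrak m$, so $t$ is a uniformizer. Write $h_i=u_it^{v_D(h_i)}$ with units $u_i\in\CO_{X,D}$. Then
$$
0=t\,\omega(\delta)=\delta(t)\sum_{i=1}^r c_i\,v_D(h_i)+t\sum_{i=1}^r c_i\frac{\delta(u_i)}{u_i},
$$
and reduction modulo $\mathfrak m$ gives \eqref{Res}.

As $D$ varies, \eqref{Res} is a system of linear equations in the $c_i$ with integer coefficients. If $\alpha\neq0$, the system has a non-zero solution over $\BK$, and hence a non-zero solution $(n_1,\ldots,n_r)\in\BZ^r$. The non-constant function $h_1^{n_1}\cdots h_r^{n_r}$ then has trivial divisor on $X^{\reg}$, so it is regular and invertible there. This is a contradiction.
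\end{proof}

\begin{proof}[Proof of Theorem~\ref{Flex}]
Propositions~\ref{Move} and~\ref{Residue} provide a flexible point. Automorphisms send flexible points to flexible points, so $X$ is flexible by Theorem~\ref{Trans}.

Given $x\in X^{\reg}$, choose $\BG_a$-subgroups $H_1,\ldots,H_n$ whose velocity vectors span $T_xX$. The map $H_1\times\cdots\times H_n\to X$, $(g_1,\ldots,g_n)\mapsto g_1\cdots g_nx$, has surjective differential at the identity. Hence the $\SAut(X)$-orbit of $x$ contains a non-empty open set. Any two such orbits meet, so $X^{\reg}$ is one orbit.

The last assertion of the theorem holds because $\BK[X^{\reg}]=\BK[X]$ for normal $X$.
\end{proof}

\begin{remark}
The same construction yields the affine case of \cite[Corollary~1.2]{AZ}: in Theorem~\ref{Trans}, the $\BG_a$-subgroups normalized by $B$ are sufficient. Indeed, for $k\geq2$ we have $R_k=(E-1)(R_k)\subseteq J^2$, so the algebra $R$ is generated by $R_0$ and $R_1$. Consequently, a non-zero homogeneous derivation of negative degree is non-zero on $R_1$, has degree $-1$, and does not preserve $J$. Since $B$ preserves the grading, the derivations of degree $-1$ form a rational $B$-module, which is non-zero by the proof of Proposition~\ref{Move}. In that proof we may therefore replace $\partial$ by a $B$-eigenvector of this module. Then $B$ normalizes the flow of $\delta=f^m\partial$, and the proof of Theorem~\ref{Trans} applies to the smaller group.
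\end{remark}

The open $B$-orbit was needed only in Proposition~\ref{Grading}; everywhere else an open $G$-orbit is enough. A positive answer to the following question would therefore extend Theorems~\ref{Flex} and~\ref{Trans} to all irreducible affine varieties with an open $G$-orbit.

\begin{question}
Does Proposition~\ref{Move} remain true if $X$ is only assumed to contain an open $G$-orbit?
\end{question}

\end{document}
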